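# Honest confidence intervals for the volatility under microstructure noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for the integrated volatility which are based on $n$ noisy high frequency prices and keep their level uniformly over a class of adapted volatility processes. Existing limit theorems and efficiency bounds do not determine the length of such intervals, because the volatility may react to the estimation error. For spot variances in $[1/K,1]$, with $K$ growing subpolynomially in $n$, we solve the problem including the constant. The minimax probability of an error, in a given direction, of more than $x(\frac83\log\log K)^{3/8}$ efficient standard errors converges to $\Phi(-x^4)$. The bound is attained by a pre-averaging estimator which uses higher frequencies than the efficient one. The exponent $3/8$ is an effect of the noise. It equals $1/2$ for exact observations, and it is at least $1/2$ if the volatility may react to the noisy prices.

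*Keywords:* honest confidence interval; integrated volatility; law of the iterated logarithm; microstructure noise; minimax lower bound; pre-averaging

## 1. Introduction

Inference on the integrated volatility $IV=\int_0^1\sigma_t^2\,dt$ is a basic task in the analysis of high frequency data. For exact prices it rests on the central limit theorem for the realized variance (see, e.g., Barndorff-Nielsen and Shephard [4]). For prices contaminated by microstructure noise, the optimal rate $n^{-1/4}$ is attained by multiscale estimators, realized kernels and pre-averaging (see Zhang [19], Barndorff-Nielsen *et al.* [3], Podolskij and Vetter [14] and Jacod *et al.* [10]). If the noise is Gaussian with variance $\omega^2$, the smallest possible asymptotic variance is $8\omega\int_0^1\sigma_t^3\,dt$ (Gloter and Jacod [9], Reiß [15]). Altmeyer and Bibinger [1] showed that a spectral estimator has this variance under stochastic volatility as well.

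These results leave a gap. The lower bounds concern deterministic or independent volatility, which is why the estimators in [1] are only called quasi-efficient. The convolution theorem of Clément *et al.* [6] for exact prices also requires an independence structure. The limit theorems allow for general adapted volatility, but they hold for one fixed process at a time. Jacod and Reiß [11] study uniform rates for exact prices with jumps, but not confidence intervals. To our knowledge, it has remained open how long an interval must be if it is to be honest in the sense of Li [12], that is, valid uniformly over the model.

A simple example without noise shows that uniformity is not a formality. Let the spot variance equal $c_i$ on $((i-1)/n,i/n]$, let $\Delta_iX$ be the return over this interval, and consider the integrated GARCH recursion
$$c_{i+1}=(1-\phi/\sqrt n)\,c_i+\phi\sqrt n\,(\Delta_iX)^2$$
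in the scaling of Nelson [13]. Summation gives
$$\sqrt n\Big(\sum_{i=1}^n(\Delta_iX)^2-IV\Big)=\frac{c_{n+1}-c_1}{\phi}.\tag{1.1}$$
The error of the realized variance is thus a function of the volatility path, whereas the usual limit is centred Gaussian given that path. A volatility which reacts to past returns can follow the estimation error, and it can die down when this error is large.

In this paper we determine the exact price of such feedback for noisy data. The volatility can follow the part of the error that stems from the latent price, but not the part that stems from the noise. It is therefore optimal to reduce the first part at the expense of the second. This leads to an inefficient choice of the pre-averaging weights and to the factor $(\log\log K)^{3/8}$, where $K$ is the range of the spot variance.

Several ingredients are known. Blockwise sine weights, combined with the help of a pilot estimator, are due to Reiß [15] and Bibinger and Reiß [5]. That optional stopping costs a factor $(\log\log)^{1/2}$ is classical in sequential analysis (Farrell [8], Robbins [17]); see Vovk and Wang [18] for a recent result on adaptive designs. In those problems the stopping rule sees the same data as the statistician, while here it sees the latent price. Balancing a worst case shift against a Gaussian quantile, with a matching two point bound, follows Donoho [7] and Armstrong and Kolesár [2].

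Sections 2 and 3 contain the problem, the assumptions and the pre-averaged statistics. The main results are given in Section 4, and Section 5 treats two other observation schemes. All proofs are deferred to the Appendix.

## 2. Honest intervals for the integrated volatility

On a filtered probability space with Brownian motion $W$, let the latent price be
$$X_t=\int_0^t\sigma_s\,(\mu_s\,ds+dW_s),\qquad t\in[0,1],\tag{2.1}$$
where $\sigma>0$ and $\mu$ are progressively measurable. We write $c=\sigma^2$ and observe
$$Z_i=X_{i/n}+U_i,\qquad i=0,\dots,n.\tag{2.2}$$
Errors are measured in units of the efficient standard error
$$\mathrm{se}_n=n^{-1/4}V^{1/2},\qquad V=8\omega\int_0^1\sigma_t^3\,dt.\tag{2.3}$$

Let $\mathcal P_n$ be a class of such models. A sequence of intervals $[l_n,r_n]$ is called *honest* at level $1-\alpha$, with equal tails, if
$$\limsup_{n\to\infty}\sup_{P\in\mathcal P_n}\max\{P(IV<l_n),\,P(IV>r_n)\}\le\alpha/2 .$$
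The lengths of honest intervals are governed by the minimax tail probability
$$R_n(\lambda)=\inf_{T}\sup_{P\in\mathcal P_n}\max\big\{P(T-IV>\lambda\,\mathrm{se}_n),\ P(T-IV<-\lambda\,\mathrm{se}_n)\big\},\tag{2.4}$$
where the infimum runs over all, possibly randomized, estimators. The classical theory suggests that $R_n(\lambda)$ is close to $\Phi(-\lambda)$, with $\Phi$ the standard normal distribution function.

## 3. Assumptions and definitions

We fix $\omega>0$, $L>0$ and $\beta\in(0,1]$, and a sequence $K=K_n$ with
$$K\to\infty,\qquad \log K=o(\log n).$$
Throughout, $\ell=\log\log K$. The class $\mathcal P_n$ consists of all models (2.1), (2.2) with the following properties.

- **(A1)** $1/K\le c_t\le1$ and $|\mu_t|\le L$ for all $t$.
- **(A2)** $E|c_t-c_s|\le L|t-s|^\beta$ for all $s,t$.
- **(A3)** The $U_i$ are i.i.d. $N(0,\omega^2)$ and independent of $\mathcal F_1$.

Condition (A2) admits semimartingale volatility as well as rough volatility. The dependence between $c$ and $W$ is not restricted. The statistician knows $\omega$ and $K$, but needs neither $L$ nor $\beta$.

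We split the sample into $M=\lfloor n^{1/8}\rfloor$ blocks of length $m=n/M$. If $M$ does not divide $n$, the block lengths may differ by one, which affects only the notation. For $i,j=1,\dots,m-1$ set
$$g_j(i)=\sqrt{2/m}\,\sin(\pi ij/m),\qquad e_j=4\sin^2\big(\pi j/(2m)\big).$$
With $\Delta_iZ=Z_i-Z_{i-1}$, the pre-averaged statistics are
$$\bar Z_{kj}=\sum_{i=1}^{m-1}g_j(i)\,\Delta_{km+i}Z=\bar X_{kj}+\bar U_{kj},\qquad k=0,\dots,M-1.\tag{3.1}$$
The $g_j$ are orthonormal eigenvectors of the covariance matrix of the noise increments within a block, and different blocks involve different noise variables. Hence the $\bar U_{kj}$ are independent with laws $N(0,\omega^2e_j)$.

The lowest frequencies are reserved for a pilot estimator. Let $\hat c_0=1$, and for $k\ge1$ let $\hat c_k$ be the point of $[1/K,1]$ closest to $\frac nM\sum_{j\le M}\bar Z_{k-1,j}^2$. We put
$$\hat V=\frac{8\omega}M\sum_{k}\hat c_k^{3/2},\qquad\widehat{\mathrm{se}}_n=n^{-1/4}\hat V^{1/2}.$$
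Finally, for $\theta>0$ and $M<j<m$ we define
$$u_{kj}=\omega\sqrt{ne_j/\hat c_k},\qquad w_{kj}=\frac{\psi(u_{kj}/\theta)}{\sum_{l>M}\psi(u_{kl}/\theta)},\qquad\psi(y)=\frac1{1+y^4},\tag{3.2}$$
and $w_{kj}=0$ for $j\le M$. Here $u_{kj}^2$ estimates the noise-to-signal ratio of $\bar Z_{kj}$. The efficient weights of [15] are proportional to $(1+u_{kj}^2)^{-2}$, and so they concentrate on ratios of order one.

## 4. Intervals of minimal length

For a constant $z>0$ we choose $\theta=(2\ell/(3z^2))^{1/4}$, which tends to infinity, and define
$$T_n=m\sum_{k,j}w_{kj}\big(\bar Z_{kj}^2-\omega^2e_j\big).\tag{4.1}$$
We also set
$$a=\frac{3\sqrt2}{8\theta},\qquad b=\frac{\sqrt2}{8}(\theta^3+2\theta),\qquad\lambda_n=(\sqrt{2\ell}+1)\sqrt a+z\sqrt b.\tag{4.2}$$
Since $6\ell=9z^2\theta^4$, we have
$$\lambda_n\sim2^{-5/4}\,(3z+z)\,\theta^{3/2}=z^{1/4}(8\ell/3)^{3/8}.\tag{4.3}$$

**Theorem 1.** *Under the assumptions of Section 3, for every $x>0$,*
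$$\lim_{n\to\infty}R_n\Big(x\big(\tfrac83\log\log K\big)^{3/8}\Big)=\Phi(-x^4).$$
*The lower bound already holds on the subclass in which $\mu=0$ and all paths of $c$ are Lipschitz continuous with constant $L$.*

**Theorem 2.** *Let $\alpha\in(0,1)$, $z=\Phi^{-1}(1-\alpha/2)$ and $\lambda_n^*=z^{1/4}(8\ell/3)^{3/8}$.*

*(a) The interval $[T_n-\lambda_n\widehat{\mathrm{se}}_n,\,T_n+\lambda_n\widehat{\mathrm{se}}_n]$ is honest at level $1-\alpha$. Its length divided by $2\lambda_n^*\mathrm{se}_n$ tends to one in probability, uniformly over $\mathcal P_n$.*

*(b) Every honest interval $[l_n,r_n]$ at level $1-\alpha$ satisfies, for each $\varepsilon\in(0,1)$,*
$$\liminf_{n\to\infty}\sup_{P\in\mathcal P_n}P\big(r_n-l_n>2(1-\varepsilon)\lambda_n^*\,\mathrm{se}_n\big)>0 .$$

For example, if $K=\exp(\log n/\log\log n)$, then the optimal length is of order $n^{-1/4}(\log\log n)^{3/8}V^{1/2}$. However slowly $K$ grows, the efficiency bound is not attained uniformly, even up to a constant factor.

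The exponent can be read off from (4.2). The error of $T_n$ consists of a martingale driven by $W$, with variance $a\,\mathrm{se}_n^2$, and a term driven by the noise, with variance $b\,\mathrm{se}_n^2$. The volatility has about $\log K$ scales on which it can wait for a large value of the martingale, so this term must be bounded by $\sqrt{2\ell}$ standard deviations. For the second term $z$ standard deviations suffice. As $a$ is of order $\theta^{-1}$ and $b$ of order $\theta^3$, the two contributions balance when $\theta$ is of order $\ell^{1/4}$.

The results are first order asymptotics, and $\ell$ grows very slowly. We make no claim on the accuracy of (4.3) for moderate $K$. The upper bounds use known Gaussian noise and a continuous price, while the lower bounds hold in every larger model.

## 5. The role of the noise

In this section we show that the exponent $3/8$ requires both the presence of the noise and its independence of the volatility.

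Suppose first that $X_{i/n}$ is observed exactly. We keep (A1) and (A2), and we define $R_n$ as in (2.4) with $\mathrm{se}_n=(V/n)^{1/2}$ and $V=2\int_0^1c_t^2\,dt$.

**Theorem 3.** *For exact observations, $R_n(x\sqrt{2\ell})\to0$ if $x>1$, and this is achieved by the realized variance. If $0<x<1$, then $\liminf_nR_n(x\sqrt{2\ell})\ge1/2$.*

Next we return to (2.2) and (2.3), but allow the volatility to react to past observations. In place of (A3) we only require that $U_i$ is $\mathcal F_{i/n}$-measurable, has law $N(0,\omega^2)$, and is independent of $\mathcal F_{(i-1)/n}\vee\sigma(W)$.

**Theorem 4.** *On this class, $\liminf_nR_n(x\sqrt{2\ell})\ge1/2$ for $0<x<1$.*

Relative to the efficient standard error, uniform inference is therefore cheaper by a factor of order $\ell^{1/8}$ when the data contain noise which the volatility cannot see.

## Appendix: Proofs

Every fixed power of $K$, $\ell$ or $\theta$ is $n^{o(1)}$. We write $x_n\lesssim y_n$ if $x_n\le n^{o(1)}y_n$, and $\xi\approx\xi'$ if $E|\xi-\xi'|=O(n^{-\epsilon})$. The positive constants $\epsilon$ and $C$ may change from line to line. All bounds are uniform over $\mathcal P_n$ and over the blocks or stages involved. Since $V\ge n^{-o(1)}$, a relation $\xi\approx V$ implies $\xi/V=1+O(n^{-\epsilon})$ with probability tending to one.

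### A.1. Preliminary results

**Lemma 1.** *Let $u_j=(2mh/\pi)\sin(\pi j/(2m))$, where $h\le n^{-1/3}$ and $mh\ge n^{1/3}$. Let $\theta=n^{o(1)}$ and $j_0h\le n^{-\epsilon}$. If $f$ is Lipschitz on $[0,\infty)$ and $|f(y)|\le C(1+y)^{-4}$, then*
$$\frac h\theta\sum_{j=j_0}^{m-1}f(u_j/\theta)=\int_0^\infty f(y)\,dy+O(n^{-\epsilon}).$$

**Proof.** Since $u_j\ge2jh/\pi$, the terms with $jh>n^{1/8}$ contribute $\lesssim n^{-3/8}$. For the other terms, $|u_j-jh|\le Cjh(j/m)^2$, so replacing $u_j$ by $jh$ costs $\lesssim n^{-1/6}$. What remains is a Riemann sum of a Lipschitz function, with mesh $h/\theta$, over an interval of length $n^{1/8}/\theta$. ∎

We apply this lemma with the beta integrals
$$\int_0^\infty\psi=\frac{\pi}{2\sqrt2},\qquad\int_0^\infty y^p\psi(y)^2\,dy=\frac{\iota_p\,\pi}{8\sqrt2},\qquad\int_0^\infty\frac{dy}{(1+y^2)^2}=\frac\pi4,\tag{A.1}$$
where $\iota_0=3$ and $\iota_2=\iota_4=1$.

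In the next two lemmas we assume $\mu=0$ and use the filtration $\mathcal F'_t=\mathcal F_t\vee\sigma(U_0,\dots,U_n)$. By (A3), $W$ is a Brownian motion in this filtration. The interval $[0,1]$ is divided into blocks $I_k$ of length $\tau\le n^{-\epsilon}$ with left endpoints $s_k$, and
$$\Delta=\sup_{|t-s|\le\tau}E|c_t-c_s|=O(n^{-\epsilon}).$$
Note that $(\sigma_t-\sigma_s)^2\le|c_t-c_s|\le1$.

**Lemma 2.** *Let $A_k$ be symmetric, $\mathcal F'_{s_k}$-measurable kernels on $I_k^2$ which are constant on products of sampling intervals. Suppose that $\int_{I_k}A_k(s,t)^2ds\le\rho$ for all $k$ and $t$, with deterministic $\rho$. Put*
$$H_t=\int_{s_k}^tA_k(s,t)\,dX_s\quad(t\in I_k),\qquad S=2\int_0^1H_t\,dX_t,\qquad\langle S\rangle=4\int_0^1H_t^2c_t\,dt .$$
*Then*
$$E\Big|\langle S\rangle-2\sum_kc_{s_k}^2\iint A_k^2\Big|\le C\rho\,(\Delta^{1/2}+\tau^{1/2}).$$

**Proof.** Let $\tilde H_t=\sigma_{s_k}\int_{s_k}^tA_k(s,t)\,dW_s$. Then $EH_t^2\le\rho$ and $E\tilde H_t^4\le3\rho^2$. Itô's isometry, Fubini's theorem and the symmetry of $A_k$ give $\int_0^1E(H_t-\tilde H_t)^2dt\le\rho\Delta$. By the Cauchy–Schwarz inequality, replacing $H_t^2c_t$ by $\tilde H_t^2c_{s_k}$ thus changes $\langle S\rangle$ by at most $C\rho\Delta^{1/2}$ in $L^1$.

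The variable $4c_{s_k}\int_{I_k}\tilde H_t^2dt$ has conditional mean $2c_{s_k}^2\iint A_k^2$ given $\mathcal F'_{s_k}$, and its second moment is at most $C\rho^2\tau^2$. After centring, these $1/\tau$ variables are martingale differences. Their sum has $L^2$ norm at most $C\rho\tau^{1/2}$. ∎

**Lemma 3.** *Consider the blocks of Section 3. Let $\gamma_j\ge0$ be $\mathcal F'_{s_k}$-measurable with $\sum_j\gamma_j=1$ and $\max_j\gamma_j\le n^{-\epsilon}$. Then $\sum_j\gamma_j\,n\bar X_{kj}^2\approx c_{s_k}$.*

**Proof.** The variables $\zeta_j=\sqrt n\sum_ig_j(i)\Delta_{km+i}W$ are i.i.d. standard normal and independent of $\mathcal F'_{s_k}$. Since $g_j(i)^2\le2/m$, Itô's isometry gives
$$E\sum_j\gamma_j\big(\sqrt n\bar X_{kj}-\sigma_{s_k}\zeta_j\big)^2\le2\Delta .$$
By the Cauchy–Schwarz inequality we may replace $n\bar X_{kj}^2$ by $c_{s_k}\zeta_j^2$. Finally, $\sum_j\gamma_j(\zeta_j^2-1)$ has second moment at most $2n^{-\epsilon}$. ∎

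**Lemma 4.** *For a Brownian motion $W'$, uniformly in $v>0$,*
$$P\Big(|W'_u|>(\sqrt{2\ell}+\tfrac12)\sqrt u\ \text{ for some }u\in[v,4K^2v]\Big)\to0.$$

**Proof.** Put $q=\sqrt{2\ell}+\frac12$ and $r=1+1/\ell$. The range of $u$ is covered by at most $C\ell e^\ell$ intervals of the form $[u,ru]$. By the exponential maximal inequality, each of them contributes at most $2\exp(-q^2/(2r))\le C\exp(-\ell-\sqrt{\ell/2})$. ∎

The operator norm and the Hilbert–Schmidt norm of a matrix are denoted by $\|\cdot\|$ and $\|\cdot\|_2$.

**Lemma 5.** *Let $P=N(0,\Sigma)$, $Q=N(0,\Sigma')$ and $D=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$ depend on $n$, with $\|D\|\to0$.*

*(a) If $\|D\|_2^2\le(4+o(1))(1-\eta)\ell$ for a fixed $\eta\in(0,1)$, then $Q\big(\log\frac{dQ}{dP}>(1-\eta/2)\ell\big)\to0$.*

*(b) If $\|D\|_2^2\le8d^2+o(1)$ for a fixed $d\ge0$, then $\inf_A\{P(A)+Q(A^c)\}\ge2\Phi(-d)-o(1)$.*

**Proof.** Let $d_i$ be the eigenvalues of $D$, and let $\zeta_i$ be i.i.d. standard normal. Under $Q$, the log-likelihood ratio has the law of $\frac12\sum_i(d_i\zeta_i^2-\log(1+d_i))$. Its mean is $(1+o(1))\|D\|_2^2/4$ and its variance is $\|D\|_2^2/2$, so (a) follows from Chebyshev's inequality. Under $P$ the same representation holds with $d_i\zeta_i^2/(1+d_i)$ in place of $d_i\zeta_i^2$.

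For (b), pass to a subsequence with $\|D\|_2^2\to2v\le8d^2$. By Lyapunov's theorem, the log-likelihood ratio converges to $N(v/2,v)$ under $Q$ and to $N(-v/2,v)$ under $P$. The Neyman–Pearson lemma shows that the infimum tends to $2\Phi(-\sqrt v/2)\ge2\Phi(-d)$. ∎

### A.2. Upper bounds

**Proposition 1.** *For every $z>0$ and both signs,*
$$\limsup_{n\to\infty}\sup_{P\in\mathcal P_n}P\big(\pm(T_n-IV)>\lambda_n\widehat{\mathrm{se}}_n\big)\le\Phi(-z).$$
*Moreover, $\hat V/V\to1$ in probability, uniformly over $\mathcal P_n$.*

**Proof.** Let $\mathcal G$ be generated by $\mathcal F_1$ and the $\bar U_{kj}$ with $j\le M$. The pilot estimators and the weights are $\mathcal G$-measurable, while the $\bar U_{kj}$ with $j>M$ are independent of $\mathcal G$. For $i=1,\dots,m$ define
$$v_k(i)=1-\sum_jw_{kj}\cos(2\pi ij/m).$$
Then $v_k(i)=m\sum_jw_{kj}g_j(i)^2$ for $i<m$, and $v_k(m)=0$. Let $C_{ki}$ be the integral of $c$ over the sampling interval with right endpoint $(km+i)/n$. We have $T_n-IV=S+N+B$, where
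$$S=m\sum_{k,j}w_{kj}\bar X_{kj}^2-\sum_{k,i}v_k(i)C_{ki},\qquad B=\sum_{k,i}(v_k(i)-1)C_{ki},$$
$$N=m\sum_{k,j}w_{kj}\big(2\bar X_{kj}\bar U_{kj}+\bar U_{kj}^2-\omega^2e_j\big).$$

*Step 1: removal of the drift.* By Girsanov's theorem there is a measure $P'$ under which $X$ has no drift. Both densities $dP'/dP$ and $dP/dP'$ are $\mathcal F_1$-measurable and have second moments at most $e^{L^2}$. Hence (A3) holds under $P'$, and by the Cauchy–Schwarz inequality (A2) holds with exponent $\beta/2$ and another constant.

Events whose $P'$-probability tends to zero uniformly have the same property under $P$. The conditional law of $N$ given $\mathcal G$ is the same under both measures. We use no other statements, so we may assume $\mu=0$.

*Step 2: pilot and weights.* For $j\le M$ we have $nE\bar U_{kj}^2\le\pi^2\omega^2M^4/n=O(n^{-1/2})$. Lemma 3 with $\gamma_j=1/M$ for $j\le M$, together with (A2), gives $\hat c_k\approx c_{s_k}$ for $k\ge1$. The block $k=0$ has length $1/M$, and powers of $c$ have Lipschitz constants $n^{o(1)}$ on $[1/K,1]$. Therefore
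$$\hat V\approx V,\qquad\frac1M\sum_kc_{s_k}^{\,r}\,\hat c_k^{\,3/2-r}\approx\int_0^1\sigma_t^3\,dt\quad(r=0,1,2).\tag{A.2}$$

The $u_{kj}$ have the form required in Lemma 1, with $h=\pi\omega M/\sqrt{n\hat c_k}=n^{-3/8+o(1)}$. With (A.1) we obtain $\max_jw_{kj}(1+u_{kj}^2)\lesssim n^{-3/8}$ and, for $p=0,2,4$,
$$\frac{\sqrt n}{M^2}\sum_jw_{kj}^2u_{kj}^p=\frac{\iota_p\,\omega\,\theta^{p-1}}{\sqrt2\,M\,\hat c_k^{1/2}}\,\big(1+O(n^{-\epsilon})\big).\tag{A.3}$$
These two bounds hold surely.

*Step 3: the term $B$.* The weights are nonincreasing in $j>M$. Summation by parts yields
$$|v_k(i)-1|\le\frac{\max_jw_{kj}}{\sin(\pi i/m)},\qquad i<m.$$
Since $C_{ki}\le1/n$, it follows that
$$|B|\le\frac Mn+C\log m\,\max_{k,j}w_{kj}\lesssim n^{-3/8}.\tag{A.4}$$

*Step 4: the term $S$.* On the product of the $i$th and the $l$th sampling interval of block $k$, let $A_k=m\sum_jw_{kj}g_j(i)g_j(l)$, where $g_j(m)=0$. This kernel is $\mathcal F'_{s_k}$-measurable. By Itô's formula, $S$ is the martingale of Lemma 2. Orthonormality of the $g_j$ gives
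$$\int A_k(s,t)^2ds\le\frac{2m}n\sum_jw_{kj}^2\lesssim n^{-1/2},\qquad\iint A_k^2=\frac1{M^2}\sum_jw_{kj}^2 .$$
From Lemma 2, (A.2) and (A.3) we conclude that
$$\sqrt n\,\langle S\rangle\approx\frac{3\sqrt2\,\omega}\theta\int_0^1\sigma_t^3\,dt=aV .$$

By the Dambis–Dubins–Schwarz theorem (Revuz and Yor [16], Chapter V), $S=W'_{\langle S\rangle}$ for a Brownian motion $W'$ on an extension of the space. Since $8\omega K^{-3/2}\le V\le8\omega$, the time $\langle S\rangle$ lies in a deterministic interval $[v,4K^2v]$ with probability tending to one. Lemma 4, (A.2) and (A.4) now show that, with probability tending to one,
$$|S|+|B|\le(\sqrt{2\ell}+1)\sqrt a\;\widehat{\mathrm{se}}_n.\tag{A.5}$$

*Step 5: the term $N$.* Using $\omega^2e_j=\hat c_ku_{kj}^2/n$, we find that the conditional variance of $N$ given $\mathcal G$ is
$$\varsigma^2=\frac1{M^2}\sum_{k,j}w_{kj}^2\big(2\hat c_k^2u_{kj}^4+4\hat c_ku_{kj}^2\,n\bar X_{kj}^2\big).$$
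Lemma 3, with $\gamma_j$ proportional to $w_{kj}^2u_{kj}^2$, allows us to replace $n\bar X_{kj}^2$ by $c_{s_k}$ in $\sqrt n\,\varsigma^2$. Then (A.2) and (A.3) give
$$\sqrt n\,\varsigma^2\approx\sqrt2\,(\theta^3+2\theta)\,\omega\int_0^1\sigma_t^3\,dt=bV.\tag{A.6}$$

Given $\mathcal G$, the variable $N$ is a sum of independent terms $x_i\zeta_i+y_i(\zeta_i^2-1)$ with standard normal $\zeta_i$. The coefficients $y_i$ are the numbers $M^{-1}w_{kj}\hat c_ku_{kj}^2\lesssim n^{-1/2}$. The first part of $\varsigma^2$ shows that $\varsigma\ge n^{-1/4-o(1)}$ surely. The logarithm of the characteristic function of a single term equals
$$-ity_i-\tfrac12\log(1-2ity_i)-\frac{t^2x_i^2}{2(1-2ity_i)}=-\frac{t^2}2(x_i^2+2y_i^2)\big(1+O(|ty_i|)\big).$$
As $\max_i|y_i|/\varsigma\to0$, the conditional law of $N/\varsigma$ converges to $N(0,1)$, uniformly over all realizations.

By (A.2) and (A.6), the $\mathcal G$-measurable ratio $\sqrt b\,\widehat{\mathrm{se}}_n/\varsigma$ tends to one in probability. Thus $P(\pm N>z\sqrt b\,\widehat{\mathrm{se}}_n)\to\Phi(-z)$ uniformly. Together with (A.5), this proves the claim. ∎

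### A.3. Lower bounds

We treat the three observation schemes simultaneously. The volatility runs through many stages of increasing length. In each stage it is slightly raised or lowered at random. It dies down after the first stage in which the returns conceal the direction of this perturbation.

Fix $\eta\in(0,1)$ and a sequence $\Lambda\ge1$ with $\Lambda=O(\sqrt\ell)$. Set
$$\gamma=K^{-1/2},\qquad J=\lfloor e^{(1-\eta/8)\ell}\rfloor,\qquad t_j=\frac1n\Big\lfloor\frac{n\,\ell^{\,j-J}}2\Big\rfloor\quad(0\le j\le J).$$
Stage $j\ge1$ is the interval $[t_{j-1},t_j]$, and its length is $\tau_j$. Because $J\log\ell=o(\log K)$, we have
$$\tau_j=K^{-o(1)},\qquad\tau_j\sim t_j,\qquad\tau_{j-1}\sim\tau_j/\ell.\tag{A.7}$$

Let $v(\tau)=n^{-1/4}(8\omega\gamma^{3/2}\tau)^{1/2}$ for noisy data and $v(\tau)=(2\gamma^2\tau/n)^{1/2}$ for exact data. Put
$$\delta_j=\frac{\Lambda\,v(\tau_j)}{\gamma\tau_j}\lesssim n^{-1/4}.$$
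Let $\chi_j$ be the trapezoidal function on stage $j$ which vanishes at the endpoints and equals one at distance at least $n^{-1/8}$ from them. In a stage with sign $s\in\{+1,-1\}$, the spot variance is $\gamma(1+s\delta_j\chi_j)$. We always take $\mu=0$.

We remove the noise from the observations at $t_0,\dots,t_J$. This only helps the statistician, who may add independent noise again. Different stages then involve different noise variables.

Consider one stage and suppress the index $j$. From now on $m=n\tau$ denotes the number of increments in the stage. Let $\xi$ and $O$ be the vectors of latent and observed increments, multiplied by $\sqrt{n/\gamma}$. Given the sign $s$,
$$\xi\sim N(0,I+s\delta G),\qquad O\sim N(0,\Sigma+s\delta G),\qquad\Sigma=I+\Omega^2.\tag{A.8}$$
Here $G$ is diagonal with entries in $[0,1]$, and $I-G$ has at most $2n^{7/8}+2$ nonzero entries. For exact data, $\Omega=0$ and $\delta^2=2\Lambda^2/m$.

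For noisy data, $\Omega^2$ is $n\omega^2/\gamma$ times the tridiagonal matrix with diagonal $(1,2,\dots,2,1)$ and off-diagonal entries $-1$. This matrix is diagonalized by the discrete cosine basis, whose entries are bounded by $\sqrt{2/m}$. The eigenvalues of $\Omega\ge0$ are
$$u_i=\frac{2mh}\pi\sin\frac{\pi i}{2m}\quad(0\le i<m),\qquad h=\frac{\pi\omega}{\tau\sqrt{\gamma n}},\qquad\text{and}\qquad\delta^2=\frac{8\Lambda^2h}\pi.\tag{A.9}$$
Lemma 1 and (A.1) give
$$\delta^2\operatorname{tr}\Sigma^{-2}\sim2\Lambda^2,\tag{A.10}$$
and this relation also holds for exact data.

Let $Y$ be the vector to which the volatility may react: $Y=\xi$ for Theorems 1 and 3, and $Y=O$ for Theorem 4. Let $P_s$ be its law given the sign $s$. In all cases $O$ arises from $Y$ by a Markov kernel which does not depend on $s$. Images under this kernel are marked by a bar.

**Proposition 2.** *Let $d\ge0$. Suppose that for each stage there are laws $Q_\pm$, equivalent to $P_\pm$, such that uniformly over the stages*

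*(i) $Q_s\big(\log\frac{dQ_s}{dP_s}>(1-\eta/2)\ell\big)\to0$ for both signs $s$;*

*(ii) $\inf_A\{\bar Q_+(A)+\bar Q_-(A^c)\}\ge2\Phi(-d)-o(1)$.*

*Then $\liminf_nR_n(r\Lambda)\ge\Phi(-d)$ for every $r\in(0,1)$.*

**Proof.** *Step 1: two models.* Put $\kappa=e^{-\eta\ell/4}$ and $p=e^{-(1-\eta/4)\ell}$. Then
$$\kappa/p=e^{(1-\eta/2)\ell},\qquad pJ\to\infty,\qquad\kappa pJ\to0.\tag{A.11}$$
For $s=\pm1$ we define a model $\mathbf P^s$ as follows. Let $c=\gamma$ on $[0,t_0]$. The stages are run one after the other with independent fair signs. If stage $j$ has sign $s$, then at time $t_j$ the procedure stops with probability
$$\min\Big\{\kappa,\ p\,\frac{dQ_s}{dP_s}(Y_j)\Big\}.$$
It never stops after a stage with sign $-s$. After a stop, $c$ decreases with slope $L$ until it reaches $1/K$, and it stays there. If no stop occurs, $c=\gamma$ on $[t_J,1]$.

The signs and the auxiliary variables for the stopping decisions are $\mathcal F_0$-measurable and independent of $W$ and of the noise. The process $c$ is adapted. For large $n$ it takes values in $[1/K,1]$ and is $L$-Lipschitz, because $\delta_jn^{1/8}\to0$. So both models belong to the class under consideration.

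*Step 2: the target.* Let $E_j$ be the event of a stop at $t_j$. Let $\mathcal I_j$ be the deterministic value which $IV$ would take on $E_j$ if all $\delta_i$ were zero. Stage $i\le j$ changes this value by $\pm(1+o(1))\Lambda v(\tau_i)$. By (A.7), $\sum_{i<j}v(\tau_i)=o(v(\tau_j))$.

The descent after the stop takes time at most $\gamma/L=o(\tau_j)$, and $(K\gamma)^{-3/2}=o(\tau_j)$. Hence the time after $t_j$ contributes only a fraction $o(1)$ of $V$. On $E_j$ we thus have, under $\mathbf P^s$,
$$IV=\mathcal I_j+s\,(1+o(1))\,\Lambda v(\tau_j),\qquad\mathrm{se}_n=(1+o(1))\,v(\tau_j),$$
with deterministic bounds for the $o(1)$ terms. For every estimator $T$ and large $n$ it follows that
$$\mathbf P^+(T-IV<-r\Lambda\,\mathrm{se}_n)+\mathbf P^-(T-IV>r\Lambda\,\mathrm{se}_n)\ge\sum_{j=1}^J\big\{\mathbf P^+(E_j,\,T\le\mathcal I_j)+\mathbf P^-(E_j,\,T>\mathcal I_j)\big\}.\tag{A.12}$$

*Step 3: the data.* Given that stage $j$ is reached, $O_j$ has the law $\nu_j=\frac12(\bar P_++\bar P_-)$ in both models. Let $\nu_{j,s}$ be the part of $\nu_j$ that corresponds to a stop under $\mathbf P^s$. It is the image of the measure $\frac12\min(\kappa P_s,pQ_s)$. Therefore
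$$\nu_{j,s}\le\kappa\,\nu_j,\qquad\nu_{j,s}\le\frac p2\,\bar Q_s .$$
By (i) and (A.11), its total mass is $p_{j,s}=\frac p2(1-o(1))$. Consequently $\nu_{j,s}(A)\ge\frac p2(\bar Q_s(A)-o(1))$, uniformly in $A$.

Given that stage $i$ is passed without a stop, $O_i$ has the law $\pi_{i,s}=(\nu_i-\nu_{i,s})/(1-p_{i,s})$. With $f=d\nu_{i,s}/d\nu_i\le\kappa$ we get
$$\chi^2(\pi_{i,s}\,\|\,\nu_i)\le\frac{\int f^2\,d\nu_i}{(1-p_{i,s})^2}\le\kappa p$$
for large $n$. The $\chi^2$ divergence of $\bigotimes_{i<j}\pi_{i,s}$ from $\bigotimes_{i<j}\nu_i$ is thus at most $(1+\kappa p)^J-1$. It tends to zero by (A.11), and so does the total variation distance.

On $E_j$, the increments before $t_0$ and after $t_j$ are independent of $O_1,\dots,O_j$, and their law $\rho_j$ is the same in both models. We include any randomization of $T$ in $\rho_j$. For every event $A$ defined by the data we obtain
$$\mathbf P^s(E_j\cap A)\ge\Big(1-\frac p2\Big)^{j-1}\frac p2\,\Big\{\Big(\bigotimes_{i<j}\nu_i\otimes\bar Q_s\otimes\rho_j\Big)(A)-o(1)\Big\}.$$
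Only the factor $\bar Q_s$ depends on $s$. By (ii) and Fubini's theorem, the right-hand side of (A.12) is at least
$$\big(1-(1-p/2)^J\big)\big(2\Phi(-d)-o(1)\big),$$
uniformly in $T$. This tends to $2\Phi(-d)$, since $pJ\to\infty$. ∎

### A.4. Proofs of the theorems

**Proof of Theorem 1.** For the upper bound take $0<y<x$ and $z=y^4$. By (4.3) and Proposition 1, the upper limit of $R_n(x(8\ell/3)^{3/8})$ is at most $\Phi(-y^4)$. Now let $y\uparrow x$.

For the lower bound take $y>x$ and $\Lambda=y(8\ell/3)^{3/8}$. We apply Proposition 2 with $Y=\xi$ and
$$\vartheta=\frac{4\sqrt2\,(1-\eta)\ell}{3\Lambda^2},\qquad\Psi=\psi(\Omega/\vartheta),\qquad Q_s=N\big(0,\,I+s\delta(G-\Psi)\big).$$
Both $G$ and $\Psi$ lie between $0$ and $I$, so that $\|G-\Psi\|\le1$.

For the pair $(P_s,Q_s)$, the matrix $D$ of Lemma 5 satisfies $\|D\|=O(\delta)$. By Lemma 1, (A.1) and (A.9),
$$\|D\|_2^2\sim\delta^2\|\Psi\|_2^2\sim\frac{8\Lambda^2}{\pi}\cdot\frac{3\pi\vartheta}{8\sqrt2}=4(1-\eta)\ell .$$
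So condition (i) follows from Lemma 5(a).

Next, $\bar Q_s=N(0,\Sigma+s\delta F)$ with $F=(I-\Psi)-(I-G)$. We treat the two parts of $F$ separately. The matrices $\Psi$ and $\Sigma$ commute, and $(1-\psi(t))^2=t^8\psi(t)^2$. Bounding $(1+u_i^2)^{-2}$ by $u_i^{-4}$, we get
$$\delta^2\big\|\Sigma^{-1/2}(I-\Psi)\Sigma^{-1/2}\big\|_2^2\le\frac{\delta^2}{\vartheta^4}\sum_i\Big(\frac{u_i}\vartheta\Big)^4\psi\Big(\frac{u_i}\vartheta\Big)^2\sim\frac{\Lambda^2}{\sqrt2\,\vartheta^3}=2d^2,$$
where
$$d^2=\frac{27\Lambda^8}{512(1-\eta)^3\ell^3}=\frac{y^8}{(1-\eta)^3}.$$
The diagonal entries of $\Sigma^{-2}$ are at most $(2/m)\operatorname{tr}\Sigma^{-2}$. Hence, by (A.10),
$$\delta^2\big\|\Sigma^{-1/2}(I-G)\Sigma^{-1/2}\big\|_2^2\le\delta^2\operatorname{tr}\big((I-G)\Sigma^{-2}\big)\le\frac{C\Lambda^2n^{7/8}}m\to0 .$$

The covariance matrices of $\bar Q_+$ and $\bar Q_-$ differ by $2\delta F$, and both lie between $(1-\delta)\Sigma$ and $(1+\delta)\Sigma$. For this pair we therefore have $\|D\|=O(\delta)$ and $\|D\|_2^2\le8d^2+o(1)$. Condition (ii) follows from Lemma 5(b).

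Proposition 2 with $r=x/y$ gives
$$\liminf_{n\to\infty}R_n\big(x(8\ell/3)^{3/8}\big)\ge\Phi\big(-y^4(1-\eta)^{-3/2}\big).$$
It remains to let $y\downarrow x$ and $\eta\downarrow0$. ∎

**Proof of Theorem 2.** Part (a) follows from Proposition 1 and (4.3). Suppose that (b) fails. Along a subsequence, the midpoint of the interval is then an estimator which shows that $R_n((1-\varepsilon)\lambda_n^*)\le\alpha/2+o(1)$. By Theorem 1, however, $R_n((1-\varepsilon)\lambda_n^*)$ converges to $\Phi(-(1-\varepsilon)^4z)>\alpha/2$. ∎

**Proof of Theorems 3 and 4.** For the upper bound in Theorem 3 we remove the drift as in Step 1 of the proof of Proposition 1. We then apply Lemma 2 with the sampling intervals as blocks, $A_k=1$ and $\rho=1/n$. In this case $S=\sum_i(\Delta_iX)^2-IV$ and $n\langle S\rangle\approx V\in[2K^{-2},2]$. The Dambis–Dubins–Schwarz theorem and Lemma 4 show that $|S|\le(\sqrt{2\ell}+1)\,\mathrm{se}_n$ with probability tending to one, uniformly over the class.

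For both lower bounds take $x<y<1$, $\Lambda=y\sqrt{2\ell}$ and $\eta=1-y^2$. In both schemes $Y=O$, and we choose $Q_+=Q_-=N(0,\Sigma)$. Condition (ii) then holds with $d=0$. Since $0\le G\le I$, relation (A.10) gives for the pair $(P_s,Q_s)$
$$\|D\|_2^2\le(1+o(1))\,\delta^2\operatorname{tr}\Sigma^{-2}\sim2\Lambda^2=4(1-\eta)\ell,$$
and $\|D\|=O(\delta)$. So (i) holds by Lemma 5(a), and Proposition 2 with $r=x/y$ completes the proof. ∎
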